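# P-LCP: A Short Reduction to EndOfPotentialLine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fearnley, Gordon, Mehta and Savani proved that P-LCP, the problem of either solving a linear complementarity problem or finding a non-positive principal minor of its matrix, reduces in polynomial time to EndOfPotentialLine. We give a short proof that needs nothing beyond Cramer's rule. The vertices are subsets of the index set. Each subset carries the interval of times $t$ during which its complementary cone contains the point $c+tq$, and its successor is the neighbouring subset whose interval comes next. One explicit choice of $c$ deals with both degeneracy and secondary rays, and no orientation theorem is needed.

## 1 Introduction

Many total search problems have solutions for one of two reasons: a directed path must end, or a potential cannot improve forever. These principles define the classes PPAD and PLS. Daskalakis and Papadimitriou [3] introduced CLS for problems to which both apply, and one of their main examples was the P-matrix linear complementarity problem, P-LCP. Fearnley, Gordon, Mehta and Savani [4] combined the two principles in the problem EndOfPotentialLine, a close relative of the problem EndOfMeteredLine of Hubáček and Yogev [11], and proved that P-LCP reduces to it.

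Their proof follows Lemke's algorithm [13]. It perturbs the input to remove degeneracy, encodes the vertices of Lemke's polyhedron by their tight inequalities and duplicate labels, and directs the edges using Todd's orientation theorem [16]. It then appeals to the theory of P-matrices [2] to turn a failure of monotonicity into a non-positive minor. Later versions appear in [5, 6].

Three other routes are known, and each passes through a general theorem. One reduces P-LCP to unique sink orientations, and then uses a discrete contraction problem and a pebbling argument [6]. Another combines membership in CLS [3] with the theorem of Göös et al. [9] that EndOfPotentialLine is complete for PPAD ∩ PLS. More recently, Gajulapalli, Ghentiyala, Li and Saraogi [8] gave a simplified proof that P-LCP lies in the subclass UEOPL. It rests on a framework, extending that of Harsha, Mitropolsky and Rosen [10], that converts downward self-reductions into lines.

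**Our contribution.** We give a direct and self-contained proof of the theorem of [4], for all inputs, including degenerate ones and those whose matrix is not a P-matrix. It is contained in Section 3, and it rests on two choices.

First, the vertices are complementary bases, each with its interval of feasibility along a ray $c+tq$. Edges point forwards in time, and the potential is the time at which an interval begins. Cramer's rule shows that consecutive intervals fit together whenever the two principal minors involved are positive.

Second, we take $c=(1,K,\dots,K^{d-1})$ for a large integer $K$. This rules out ties, so $q$ is never perturbed. It also forces any second line that starts at time zero, which is a secondary ray in Lemke's terminology, to start next to a non-positive minor. Consequently every solution of our instance either solves the LCP or is one bit flip away from a non-positive minor.

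The ingredients have classical sources. The path is Lemke's path for the covering vector $c$, viewed as parametric principal pivoting [2], and the picture of a line crossing complementary cones also appears in [5]. The sign argument at the boundary between two cones goes back to Samelson, Thrall and Wesler [15] and to Katzenelson's algorithm [12]. Covering vectors made of powers of one number were used by Todd [17] and by Adler and Megiddo [1] in average-case analysis. The self-loops at unused vertices, and the potential obtained by scaling and rounding the path parameter, come from [4]. What we add is the observation that, combined in this way, these ideas make the rest of the machinery unnecessary.

Two appendices, which the main proof does not use, extend the construction to EndOfMeteredLine and to UniqueEOPL.

## 2 Preliminaries

A polynomial-time reduction between total search problems consists of two polynomial-time maps. The first transforms the instance. The second, given the original instance and any solution of the transformed one, returns a solution of the original.

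**Definition 1 (EndOfPotentialLine [4]).** The input consists of Boolean circuits $S,P:\{0,1\}^n\to\{0,1\}^n$ and $V:\{0,1\}^n\to\{0,\dots,2^m-1\}$ with $P(0^n)=0^n\ne S(0^n)$ and $V(0^n)=0$. A solution is a string $x$ for which one of the following holds:

- **(R1)** $P(S(x))\ne x$, or $S(P(x))\ne x\ne 0^n$.
- **(R2)** $S(x)\ne x$, $P(S(x))=x$, and $V(S(x))\le V(x)$.

We write $[d]=\{1,\dots,d\}$, and $e_j$ for the $j$th unit vector. Inequalities between vectors are coordinatewise. For $\alpha\subseteq[d]$, the set $\alpha\oplus i$ is obtained by flipping the membership of $i$, and is called a *neighbour* of $\alpha$. The principal submatrix of $M$ indexed by $\alpha$ is $M_\alpha$, with $\det M_\emptyset=1$. Finally, $B[i\leftarrow v]$ is the matrix $B$ with its $i$th column replaced by $v$.

## 3 Reduction from P-LCP to EndOfPotentialLine

**Definition 2 (P-LCP [14]).** Given $M\in\mathbb Q^{d\times d}$ and $q\in\mathbb Q^d$, find one of the following:

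- **(Q1)** A solution of the LCP $(M,q)$, that is, $y\ge0$ such that $w=q+My\ge0$ and $y_iw_i=0$ for all $i$.
- **(Q2)** A set $\alpha\subseteq[d]$ with $\det M_\alpha\le0$.

This is the standard sign convention. The definition printed in [4] has $q-My$, which must be read as a sign slip: with that sign, the instance $M=(1)$, $q=(-1)$ has no solution of either type.

Multiplying $M$ and $q$ by a positive common denominator does not change the solutions, so we assume that they are integral. If $q\ge0$, the reduction outputs any fixed instance and answers $y=0$. So we also assume that $q$ has a negative entry.

### 3.1 A ray through the complementary cones

Let $A=[\,I\mid -M\mid q\,]$, let $a$ be the largest absolute value of an entry of $A$, and put
$$H=d!\,a^d,\qquad K=H+1,\qquad c=(1,K,\dots,K^{d-1})^{\mathsf T}.$$
Every $d\times d$ determinant made of columns of $A$ is an integer of absolute value at most $H$.

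**Lemma 3.** *Let $B$ be a non-singular matrix made of $d$ columns of $A$, let $i\in[d]$, and let $k$ be the largest index with $\det B[i\leftarrow e_k]\ne0$. Then $\det B[i\leftarrow c]$ is non-zero and has the sign of $\det B[i\leftarrow e_k]$. In particular, $c$ is not in the span of any $d-1$ columns of $A$.*

*Proof.* We have $\det B[i\leftarrow c]=\sum_{j\le k}K^{j-1}\det B[i\leftarrow e_j]$. The last term has absolute value at least $K^{k-1}$, while the others contribute at most $H\sum_{j<k}K^{j-1}=K^{k-1}-1$.

If $c$ were in the span of $d-1$ columns, we could extend a maximal independent subset of them, by columns of $I$, to a non-singular $B$. Then $\det B[i\leftarrow c]=0$ for the position $i$ of any added column, a contradiction. ∎

For $\alpha\subseteq[d]$, let $B_\alpha$ be the matrix whose $i$th column is $-Me_i$ if $i\in\alpha$, and $e_i$ otherwise. If $x\ge0$ and $B_\alpha x=b$, then $x$ *yields* a solution of the LCP $(M,b)$: set $(y_i,w_i)=(x_i,0)$ for $i\in\alpha$ and $(y_i,w_i)=(0,x_i)$ otherwise, so that $w-My=b$.

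Call $\alpha$ *positive* if $\det M_\alpha>0$. Since $\det B_\alpha=(-1)^{|\alpha|}\det M_\alpha$,
$$\det B_\alpha\cdot\det B_{\alpha\oplus i}<0\quad\text{whenever $\alpha$ and $\alpha\oplus i$ are both positive.}\tag{1}$$
For positive $\alpha$, define
$$x^\alpha(t)=B_\alpha^{-1}(c+tq),\qquad I_\alpha=\{t>0: x^\alpha(t)>0\}.$$
By Cramer's rule,
$$x^\alpha_i(t)=\frac{\det B_\alpha[i\leftarrow c]+t\,\det B_\alpha[i\leftarrow q]}{\det B_\alpha}.\tag{2}$$
Each coordinate is affine in $t$, so $I_\alpha$ is an open interval. Call $\alpha$ *live* if it is positive and $I_\alpha$ is non-empty, and then write $I_\alpha=(\ell_\alpha,r_\alpha)$ with $0\le\ell_\alpha<r_\alpha\le\infty$.

The next lemma says that where one interval stops, the interval of a neighbour takes over.

**Lemma 4.** *Let $\alpha$ be live, and let $\tau$ be an endpoint of $I_\alpha$ with $0<\tau<\infty$. Then exactly one coordinate $i$ of $x^\alpha(\tau)$ is zero. If $\beta=\alpha\oplus i$ is positive, then $\beta$ is live and $x^\beta(\tau)=x^\alpha(\tau)$. Moreover, $\ell_\beta=\tau$ if $\tau=r_\alpha$, and $r_\beta=\tau$ if $\tau=\ell_\alpha$.*

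*Proof.* By continuity $x^\alpha(\tau)\ge0$, and some coordinate is zero because $\tau\notin I_\alpha$. If two were zero, then $c=B_\alpha x^\alpha(\tau)-\tau q$ would be in the span of $q$ and $d-2$ columns of $B_\alpha$, contradicting Lemma 3.

The matrices $B_\alpha$ and $B_\beta$ differ only in column $i$, and $x_i^\alpha(\tau)=0$, so $x^\beta(\tau)=x^\alpha(\tau)$. Hence, near $\tau$, all coordinates other than $i$ are positive in both $x^\alpha$ and $x^\beta$.

The affine function $x_i^\alpha$ is positive on $I_\alpha$ and zero at $\tau$, so it changes sign at $\tau$. The numerator in (2) is the same for $\alpha$ and $\beta$, so by (1), $x_i^\beta$ is a negative multiple of $x_i^\alpha$. Thus, near $\tau$, the interval $I_\beta$ consists of exactly the points on the side of $\tau$ opposite to $I_\alpha$. ∎

It remains to consider the endpoints $\infty$ and $0$.

**Lemma 5.** *Let $\alpha$ be live.*

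*(a) If $r_\alpha=\infty$, then $B_\alpha^{-1}q$ yields a solution of type Q1.*

*(b) If $\alpha\ne\emptyset$ and all neighbours of $\alpha$ are positive, then $\ell_\alpha>0$.*

*Proof.* (a) We have $B_\alpha^{-1}q=\lim_{t\to\infty}x^\alpha(t)/t\ge0$.

(b) Let $k=\max\alpha$. For $j>k$, the matrix $B_\alpha[k\leftarrow e_j]$ contains the column $e_j$ twice, and so is singular. For $j=k$, it equals $B_{\alpha\oplus k}$. By Lemma 3, $\det B_\alpha[k\leftarrow c]$ has the sign of $\det B_{\alpha\oplus k}$. Now (1) and (2) give $x_k^\alpha(0)<0$, so $0$ is not an endpoint of $I_\alpha$. ∎

### 3.2 The polynomial-time reduction

We identify subsets of $[d]$ with strings in $\{0,1\}^d$, so that $\emptyset$ is $0^d$. Let $\varphi(t)=\lfloor H^2t\rfloor$ and $m=\lceil\log_2(H^2K^d)\rceil$.

**The EndOfPotentialLine instance.** If $\alpha$ is not live, set $S(\alpha)=P(\alpha)=\alpha$ and $V(\alpha)=0$. If $\alpha$ is live, set:

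- $S(\alpha)=\alpha\oplus i$, where $i$ is the zero coordinate of $x^\alpha(r_\alpha)$, or $S(\alpha)=\alpha$ if $r_\alpha=\infty$;
- $P(\alpha)=\alpha\oplus i$, where $i$ is the zero coordinate of $x^\alpha(\ell_\alpha)$, or $P(\alpha)=\alpha$ if $\ell_\alpha=0$;
- $V(\alpha)=\varphi(\ell_\alpha)$.

In each case the coordinate $i$ is unique by Lemma 4.

**Lemma 6.** *This is a valid instance, and it can be built in polynomial time. The function $\varphi$ is strictly increasing on the set of finite endpoints of the intervals of live sets.*

*Proof.* By (2), a finite non-zero endpoint has the form $-\det B_\alpha[i\leftarrow c]/\det B_\alpha[i\leftarrow q]$. The denominator is a non-zero integer of absolute value at most $H$. The numerator is an integer of absolute value at most $H\sum_{j\le d}K^{j-1}<K^d$. So all finite endpoints lie in $[0,K^d)$, and distinct ones differ by at least $1/H^2$. Hence $\varphi$ is strictly increasing on them, with values in $\{0,\dots,2^m-1\}$.

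The numbers $H$ and $K^d$ have polynomially many bits. Computing $S$, $P$ and $V$ takes $2d+1$ determinants and some rational arithmetic, so circuits for them can be built in polynomial time.

Finally, $x^\emptyset(t)=c+tq$, where $c>0$ and $q$ has a negative entry. So $\emptyset$ is live with $\ell_\emptyset=0$ and $r_\emptyset<\infty$. This gives $P(\emptyset)=\emptyset\ne S(\emptyset)$ and $V(\emptyset)=0$. ∎

**Theorem 7.** *P-LCP reduces to EndOfPotentialLine in polynomial time.*

*Proof.* Call a live set $\alpha$ *final* if $r_\alpha=\infty$ or some neighbour of $\alpha$ is not positive. A final set gives a solution of P-LCP in polynomial time. In the first case Lemma 5(a) gives one of type Q1, and in the second the neighbour is one of type Q2. So it suffices to show that every solution of the instance is final.

A set that is not live is fixed by both $S$ and $P$, and is not a solution. Suppose that $\alpha$ is live and not final, so that $r_\alpha<\infty$ and all its neighbours are positive.

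(i) By Lemma 4 at $r_\alpha$, the set $\beta=S(\alpha)$ is live, with $\ell_\beta=r_\alpha$ and $x^\beta(\ell_\beta)=x^\alpha(r_\alpha)$. Thus $P$ flips the same coordinate back, and $P(S(\alpha))=\alpha$. By Lemma 6, $V(\beta)=\varphi(r_\alpha)>\varphi(\ell_\alpha)=V(\alpha)$.

(ii) If $\alpha\ne\emptyset$, then $\ell_\alpha>0$ by Lemma 5(b). By Lemma 4 at $\ell_\alpha$, the set $\gamma=P(\alpha)$ is live, with $r_\gamma=\ell_\alpha$ and $x^\gamma(r_\gamma)=x^\alpha(\ell_\alpha)$. Thus $S(P(\alpha))=\alpha$.

So $\alpha$ satisfies neither R1 nor R2. ∎

## A P-LCP to EndOfMeteredLine

In EndOfMeteredLine [11], the potential takes values in $\{0,\dots,2^n\}$, with $V(0^n)=1$, and $S$ and $P$ are as in Definition 1. A string $x$ is a solution if it satisfies R1 or one of the following:

- $x\ne0^n$ and $V(x)=1$;
- $V(x)>0$ and $V(S(x))-V(x)\ne1$;
- $V(x)>1$ and $V(x)-V(P(x))\ne1$.

In [4], P-LCP is reduced to this problem through a general equivalence that subdivides edges. For our instance the subdivision can be done directly.

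**Corollary 8.** *P-LCP reduces to EndOfMeteredLine in polynomial time.*

*Proof.* For live $\alpha$, put $L_\alpha=\varphi(\ell_\alpha)$. Put $R_\alpha=\varphi(r_\alpha)$ if $r_\alpha<\infty$, and $R_\alpha=L_\alpha+1$ otherwise. By Lemma 6, $L_\alpha<R_\alpha\le2^m$.

The vertices are pairs $(\alpha,p)$, where $p$ is an $(m+1)$-bit integer. A pair is *active* if $\alpha$ is live and $L_\alpha\le p<R_\alpha$. Inactive pairs are fixed by $S'$ and $P'$ and have $V'=0$, so they are not solutions. For an active pair, set $V'(\alpha,p)=p+1$ and
$$S'(\alpha,p)=\begin{cases}(\alpha,p+1)&\text{if }p+1<R_\alpha,\\(S(\alpha),p+1)&\text{otherwise,}\end{cases}\qquad P'(\alpha,p)=\begin{cases}(\alpha,p-1)&\text{if }p>L_\alpha,\\(P(\alpha),p-1)&\text{if }p=L_\alpha>0,\\(\alpha,0)&\text{if }p=0.\end{cases}$$
The origin $(\emptyset,0)$ is active and meets the input conditions.

Let $(\alpha,p)$ be active with $\alpha$ not final. By (i) in the proof of Theorem 7, $L_{S(\alpha)}=R_\alpha$ and $P(S(\alpha))=\alpha$. So $S'(\alpha,p)$ is active, its potential is one larger, and $P'$ maps it back to $(\alpha,p)$. If $p=0$, then $\ell_\alpha=0$, so by (ii) the pair is the origin. If $p>0$, then (ii) shows in the same way that $P'(\alpha,p)$ is active, its potential is one smaller, and $S'$ maps it back.

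Hence the first component of every solution is final. ∎

## B P-LCP to UniqueEOPL

The problem UniqueEOPL [6] adds one type of solution to Definition 1:

- **(R3)** Distinct strings $x,x'$, neither fixed by $S$, with $V(x)=V(x')$ or $V(x)<V(x')<V(S(x))$.

The reductions in [6] allow P-LCP additional kinds of violation, since it was not clear how to turn R3 into a non-positive minor. Our instance needs no additional kinds. The last step below is an algorithmic form of the classical sign-reversal characterisation of P-matrices [7].

**Corollary 9.** *P-LCP, as in Definition 2, reduces to UniqueEOPL in polynomial time.*

*Proof.* We use the instance of Section 3.2, so only R3 remains to be handled. Let $(\alpha,\beta)$ be such a solution. Both sets are live with finite right endpoints, and we may assume that $\alpha$ is not final. By (i) and Lemma 6, $\ell_\alpha\le\ell_\beta<r_\alpha$, so we can compute a rational $t\in I_\alpha\cap I_\beta$.

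The vectors $x^\alpha(t)$ and $x^\beta(t)$ yield solutions $(y,w)$ and $(y',w')$ of the LCP $(M,c+tq)$, where $y$ and $y'$ have supports $\alpha$ and $\beta$. Thus $z=y-y'$ is non-zero, $Mz=w-w'$, and
$$z_i(Mz)_i=-y_iw_i'-y_i'w_i\le0\quad\text{for all }i.$$
Let $\gamma$ be the support of $z$. Let $D$ be the diagonal matrix with $D_{ii}=-(Mz)_i/z_i\ge0$ for $i\in\gamma$, and zeros elsewhere. The restriction of $z$ to $\gamma$ lies in the kernel of $(M+D)_\gamma$, so $\det(M+D)_\gamma=0$.

We now remove $D$ while maintaining $\det(M+D)_\gamma\le0$. If $D_{ii}>0$ for some $i\in\gamma$, let $D'$ be $D$ with that entry set to zero. Then
$$\det(M+D)_\gamma=\det(M+D')_\gamma+D_{ii}\det(M+D')_{\gamma\setminus\{i\}},$$
so one of the two determinants on the right is non-positive. Replace $D$ by $D'$, and $\gamma$ by the index set of that determinant. After at most $d$ rounds we have $\det M_\gamma\le0$, a solution of type Q2. ∎
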